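\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ku}{{\mathcal U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{The Sharp Bound for Triple-Point Defective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiantini and Markwig proved that a triple-point defective very ample linear system $|L|$ embeds a surface as a scroll, provided that $L-K$ is ample and base-point-free with $(L-K)^2>16$. We obtain the same conclusion from the numerical conditions $L.(L-K)>0$ and $(L-K)^2>12$ alone. The first condition cannot be dropped, and the constant $12$ is optimal.
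\end{abstract}

\maketitle

Let $L$ be a very ample line bundle on a smooth complex projective surface $S$ with canonical class $K$. The pair $(S,L)$ is \emph{triple-point defective} if
\[
\dim|L-3p|>\max\{-1,\dim|L|-6\}
\]
for a general point $p\in S$. The basic examples are \emph{scrolls}, that is, geometrically ruled surfaces whose fibres are embedded as lines.

Continuing \cite{CM07a}, Chiantini and Markwig showed in \cite{CM07b} that there are no other examples if $L-K$ is very ample and $(L-K)^2>16$. In \cite{CM09} they weakened the first assumption to ``$L-K$ ample and base-point-free''. This is the best earlier result known to us; see \cite{Mez17} for the history of the subject. Their proof applies Reider's method, in the form of \cite{BFS89}, to a scheme of length at most four at a general point, and Bogomolov's inequality then accounts for the number $16$.

We remove the assumptions on the linear system $|L-K|$, without even requiring $L-K$ to be nef, and we find the optimal constant.

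\begin{theorem}\label{thm:main}
Let $L$ be very ample with
\[
L.(L-K)>0\quad\text{and}\quad (L-K)^2>12.
\]
Then $(S,L)$ is triple-point defective if and only if it is a scroll with $h^0(L)\geq6$. In that case $|L-3p|$ contains the fibre through $p$ as a fixed component of multiplicity at least two.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $n\geq6$ there is a triple-point defective pair $(S,L)$, not a scroll, with $L$ very ample, $h^0(L)=n$, $L.(L-K)>0$ and $(L-K)^2=12$. There are also triple-point defective pairs, not scrolls, with $L$ very ample, $L.(L-K)<0$ and $(L-K)^2$ arbitrarily large.
\end{theorem}

In these examples $L-K$ is not nef. For the smaller class of pairs with $L-K$ nef or very ample we do not determine the best constant; it lies between $8$ and $12$ by Remark \ref{rem:kummer}.

The idea of the proof is to leave the general point. The sections of a defective $L$ satisfy a second order differential equation, which we study in Section \ref{sec:laplace}. Along its discriminant curve $\Delta$ a scheme of length three already fails to impose independent conditions, and in Section \ref{sec:flexes} we deduce that $\Delta$ consists of lines. Section \ref{sec:lines} determines how these lines can meet. In Section \ref{sec:connection} we exclude the remaining configurations by means of a connection on $L$ with poles along $\Delta$. Section \ref{sec:examples} contains the examples and completes both proofs.

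\section{The Laplace Equation}\label{sec:laplace}

We put $D=L-K$, $V=H^0(L)$ and $n=\dim V$, and we regard $S$ as a surface in $\pp^{n-1}$. For an effective divisor $B$ we write $V(-B)=H^0(L-B)\subseteq V$. Numerical equivalence is denoted by $\equiv$, and
\[
\kc=\{A\;|\;A^2>0,\ A.L>0\}
\]
is the positive cone. Its elements are big.

We use three classical facts (see \cite{GH79}, \cite{Zak93}). A smooth surface covered by lines is a plane or a scroll. The Gauss map of a smooth surface other than a plane is finite, so such a surface is not developable. If the $2$-jets of $V$ at a general point span a space of dimension at most $4$, then $S$ is developable or lies in $\pp^3$, and dimension $3$ occurs only for the plane. Hence $(S,L)$ is triple-point defective if and only if $n\geq6$ and this dimension is $5$.

\medskip
\emph{In Sections \ref{sec:laplace} to \ref{sec:connection} we assume that $(S,L)$ is triple-point defective and not a scroll, and that $L.D>0$ and $D^2\geq13$. We will reach a contradiction.}
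\medskip

In particular, $S$ is not covered by lines, so every line on $S$ has negative self-intersection. Since $h^2(L)=h^0(-D)=0$, we have $n\geq\chi(L)=\chi(\ko_S)+L.D/2$.

\begin{lemma}\label{lem:num}
We have $L.D\geq10$ and $\chi(L)\geq6$. If $L.D=10$, then $K^2\geq0$ and $K.L<0$.
\end{lemma}

\begin{proof}
As $S$ is neither a scroll nor the Veronese surface, $L^2\geq5$ and $K+L$ is nef (see \cite{BS95}). The number $L.D$ is even and $(L.D)^2\geq13L^2$, so $L.D\geq10$.

Let $L.D\geq12$. If $\chi(\ko_S)\geq0$ we are done. Otherwise $S$ is birationally ruled and $K^2\leq8\chi(\ko_S)$, whence $8\chi(L)\geq K^2+4L.D=(L+D)^2\geq42$.

Let $L.D=10$. Then $L^2\leq7$ and $K.L=L^2-10<0$, so $S$ is birationally ruled. Moreover,
\[
4K^2=(K+L)^2+3D^2-4L.D\geq3D^2-40\geq-1,
\]
so $K^2\geq0$. If $S$ were irrational, it would be geometrically ruled with $K^2=0$, and then $D^2=13$, $L^2=7$ and $K.L=-3$. This contradicts the relation $L^2=-(L.f)(K.L)$, valid on such a surface with fibre $f$. So $S$ is rational and $\chi(L)=6$.
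\end{proof}

The relation between the $2$-jets gives a second order differential operator $\Lambda:L\to L\otimes M$ which annihilates $V$, where $M$ is a line bundle and the local coefficients of $\Lambda$ are coprime. By \emph{affine coordinates} at $p$ we mean local coordinates $x=s_1/s_0$, $y=s_2/s_0$ centred at $p$, with $s_i\in V$ and with $L$ trivialized by $s_0$. Lines through $p$ have linear equations in these coordinates. Since $1,x,y\in V$,
\begin{equation}\label{eq:laplace}
\Lambda=\alpha\,\partial_x^2+\beta\,\partial_x\partial_y+\gamma\,\partial_y^2 .
\end{equation}
Thus the symbol $q\in H^0(S^2T_S\otimes M)$ has only isolated zeros. We view it as a symmetric bilinear form on $\Omega^1_S$. Its discriminant is
\[
\delta=\beta^2-4\alpha\gamma\in H^0(2M-2K).
\]
An irreducible curve $C$ with local equation $h$ is \emph{characteristic} if $q(dh,dh)$ vanishes on $C$. We put $d_j(C)=\dim V(-jC)/V(-(j+1)C)$.

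\begin{lemma}\label{lem:types}
Let $C\subset S$ be an irreducible curve.
\begin{enumerate}
\item[(a)] If $C$ is not characteristic, then $V(-2C)=0$.
\item[(b)] If $C$ is characteristic and $\delta|_C\neq0$, then $d_j(C)\leq1$ for all $j\geq1$.
\item[(c)] Suppose that $C$ is characteristic and not a line, and that $\delta|_C=0$. Then $d_j(C)\neq0$ for at most one $j\geq1$, and for none if $\delta=0$ on $S$. If $C$ is smooth and rational, then $C^2\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose analytic coordinates with $C=\{y=0\}$ at a general point of $C$. Then $\Lambda$ has the form \eqref{eq:laplace} plus terms $b_1\partial_x+b_2\partial_y+b_0$. Let $s=y^jt(x)+O(y^{j+1})\in V$ with $t\neq0$. The coefficient of $y^{j-2}$ in $\Lambda s$ is $j(j-1)\gamma|_C\,t$, which proves (a). If $\gamma=y\gamma_1$ and $j\geq1$, the coefficient of $y^{j-1}$ gives
\[
\beta t'+\big((j-1)\gamma_1+b_2\big)t=0\quad\text{on }C.
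\]
In case (b) we have $\beta|_C\neq0$, so this is a first order equation for $t$.

In case (c) we have $\beta|_C=0$ and $\alpha|_C\neq0$. Also $b_2|_C\neq0$, for otherwise $V|_C$ would satisfy an ordinary equation of order two and $C$ would be a line. So at most one $j$ is possible, and none if $\delta=0$, as then $\gamma_1|_C=0$. Finally, the equation $(\Lambda s)|_C=0$ says that the second fundamental form of $C\subset\pp^{n-1}$ is a non-zero map $T_C^{\otimes2}\to N_{C/S}$. This gives the last claim.
\end{proof}

\begin{lemma}\label{lem:pencil}
If an irreducible curve $F$ with $h^0(F)\geq2$ is not characteristic, then $h^0(L-F)\leq2$.
\end{lemma}

\begin{proof}
Let $f$ be a ratio of sections of $\ko_S(F)$ vanishing along $F$, so that $q(df,df)\neq0$. Let $g$ be any non-constant ratio of sections of $L-F$. In a suitable rational trivialization $1,f,g,fg\in V$, and thus $q(df,dg)=0$. Hence $|L-F|$ maps $S$ to a curve.

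Suppose that $h^0(L-F)\geq3$. The tangent hyperplanes to this curve show that $V(-2F')\neq0$ for a component $F'$ of a general fibre. By Lemma \ref{lem:types}(a), $F'$ is characteristic, i.e.\ $q(dg,dg)=0$. So $df$ and $dg$ are independent, $dg$ lies in the kernel of $q$, and $\delta=0$. By Lemma \ref{lem:types}(c) the curves $F'$ are lines, a contradiction.
\end{proof}

\section{Flexes}\label{sec:flexes}

We recall Bogomolov's theorem (see \cite{Laz97}): a rank two bundle $\ke$ with $c_1^2>4c_2$ is an extension $0\to\ko_S(A_1)\to\ke\to\kj_W(A_2)\to0$ with $W$ finite and $A_1-A_2\in\kc$. In particular, $A_1.A_2\leq c_2$.

We call an effective divisor $B\neq0$ \emph{small} if $(D-B).B\leq3$ and $D-2B\in\kc$. As $2L.B<L.D$, every small divisor is contained in a maximal one.

\begin{lemma}\label{lem:small}
Let $B$ be a maximal small divisor and $A=D-2B$. Then
\begin{enumerate}
\item[(a)] $H^1(K+A)=0$;
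\item[(b)] $h^0(L-B)\geq3$;
\item[(c)] $H^0(K+A)\neq0$ unless $S$ is birationally ruled.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(D-B-G).(B+G)=(D-B).B+(A-G).G$. So by maximality there is no effective $G\neq0$ with $(A-G).G\leq0$ and $A-2G\in\kc$. A non-split extension of $\ko_S(A)$ by $\ko_S$ would produce such a $G$ by Bogomolov's theorem. This proves (a).

Since $A.B+B^2\leq3$, the Hodge index theorem gives $B^2\leq1$. By (a) we have $\chi(L-2B)=h^0(K+A)\geq0$. Hence
\[
2\chi(L-B)=\chi(L)+\chi(L-2B)-B^2\geq5.
\]
As $D-B$ is big, $h^2(L-B)=0$, and (b) follows.

If $S$ is not birationally ruled, then $\chi(\ko_S)\geq0$ and $K=K_0+\sum E_i$ with $K_0$ nef, $E_i$ effective and $E_i^2=-1$. If $A.E_i<0$, then $G=E_i$ contradicts maximality. So $A.K\geq0$ and $\chi(K+A)>0$.
\end{proof}

A \emph{flex} is a point $p$ with $\delta(p)=0$ and $q(p)\neq0$. In suitable affine coordinates $q(p)=\partial_x^2$, so the scheme $Z_p$ with ideal $\langle y,x^3\rangle$ imposes only two conditions on $V$. That is, $Z_p$ lies on a line of $\pp^{n-1}$.

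\begin{lemma}\label{lem:reider}
For each flex $p$ there is a small divisor $B_p\supset Z_p$ such that every irreducible component $F$ of $B_p$ satisfies
\[
(D-B_p).F\leq\length(Z_p\cap F)\leq3\quad\text{and}\quad F^2\leq1.
\]
\end{lemma}

\begin{proof}
As $L$ is very ample, $Z=Z_p$ has the Cayley--Bacharach property for $|K+D|$. By \cite[Thm.~5.1.1]{HL10} there is a locally free extension
\[
0\to\ko_S\to\ke\to\kj_Z(D)\to0,
\]
and $c_1^2=D^2>12=4c_2$. Write the destabilizing sequence as
\[
0\to\ko_S(D-B)\to\ke\to\kj_W(B)\to0 .
\]
As $D-B$ is big, the map $\ko_S(D-B)\to\kj_Z(D)$ is non-zero. It defines a small divisor $B=B_p\supset Z$, whose equation is also the composite $\ko_S\to\ke\to\ko_S(B)$.

The surjection $\ke^\vee|_F\to\kj_Z\ko_F$ and the non-zero map $\ke^\vee|_F\to\ko_F(B-D)$ therefore both kill the image of $\ko_F(-B)$, so they have the same kernel. We get an injection $\kj_Z\ko_F\to\ko_F(B-D)$, and comparing Euler characteristics gives the first inequality. If $F^2\geq2$, then $(D-2B).F\geq2$ and $B.F\geq2$, which contradicts it.
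\end{proof}

\begin{lemma}\label{lem:finite}
Only finitely many curves are components of the divisors $B_p$.
\end{lemma}

\begin{proof}
Their degrees are bounded. If there are infinitely many, then some $B_p$ has a component $F$ which is a general member of an irreducible family of positive dimension. Thus $F$ is nef and $F^2\in\{0,1\}$. It is smooth, since a moving family of singular curves has self-intersection at least $2$ by \cite{EL93}. Let $g$ be its genus.

Choose a maximal small divisor $B\geq B_p$ and put $A=D-2B$. Then $A.F\geq1$ and $D.F=2(D-B).F-A.F$. So Lemma \ref{lem:reider} gives
\begin{equation}\label{eq:DF}
D.F\leq5,\quad\text{and}\quad D.F\leq3\ \text{ unless }Z_p\subset F.
\end{equation}
We have $L.F=2g-2-F^2+D.F$, and a curve cut out by quadrics cannot contain $Z_p$ unless it is a line. If $g=0$, then $L.F\leq3$, so \eqref{eq:DF} forces $F$ to be a line, which is impossible. Hence $g\geq1$. In the same way elliptic quartics in $\pp^3$ and elliptic quintics in $\pp^4$ are excluded. In particular,
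\begin{equation}\label{eq:g1}
g=1,\ F^2=1\quad\Longrightarrow\quad L.F=3,\ D.F=4.
\end{equation}

\emph{Case 1: $F$ is not characteristic.} Then $H^0(K+A)\subseteq V(-2F)=0$, so $S$ is birationally ruled. By Lemmas \ref{lem:pencil} and \ref{lem:small}(b), $h^0(F)=1$. If $F^2=0$, then $F$ is a fibre of a map to an irrational curve, hence rational, a contradiction.

So $F^2=1$. Take a one-parameter family $(F_t)_{t\in Y}$ containing $F$, with $Y$ a smooth projective curve. It has no base point, for after blowing one up we would have a fibration with a rational curve as a section, and $h^0(F)\geq2$. Thus $F_t\cap F_{t'}$ moves on a general $F_t$. So $\operatorname{Pic}^0(S)\to\operatorname{Pic}^0(F_t)$ is onto, and $g\leq h^1(\ko_S)$.

Under the dominant map $(t,t')\mapsto F_t\cap F_{t'}$ a holomorphic $1$-form on $S$ pulls back to $\eta(t)+\eta(t')$ for some form $\eta$ on $Y$. Since $p_g(S)=0$, any two such forms have wedge product zero, which makes them linearly dependent. Hence $h^1(\ko_S)=g=1$. Now \eqref{eq:g1} gives the contradiction
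\[
n\leq h^0(F,L)+h^0(F,L-F)=5.
\]

\emph{Case 2: $F$ is characteristic.} As $V(-F)\neq0$, Lemma \ref{lem:types}(c) shows that $\delta\neq0$. So Lemma \ref{lem:types}(b) applies to the general member of the family. By Lemma \ref{lem:small}(a), $V(-2B+F)$ surjects onto $H^0(F,K_F+A)$, whence $g-1+A.F\leq1$. Thus $g=A.F=1$. Then $D.F$ is odd, so $F^2=0$ by \eqref{eq:g1}, and $F$ is a general fibre of a fibration $h:S\to Y$. Moreover $L.F=1+2B.F\in\{3,5\}$. Hence $B$ has a horizontal component $\Gamma$, and $F$ spans at most a $\pp^3$.

Let $\ku_0$ be the saturation of $h_*(L-2B+2F)$ in $\ku=h_*L$. It is a line bundle, $H^0(\ku_0)\subseteq V(-2\Gamma)$, and $h^0(\ku_0)\geq2$ by Lemma \ref{lem:small}(a). Consider
\[
\overline V=V/H^0(\ku_0)\subseteq H^0(\ku/\ku_0).
\]
An element of $\overline V$ vanishing at a general $\tau\in Y$ has a representative in $V(-F_\tau)$. Since $\ku_0$ has a section with a simple zero at $\tau$ and $d_1(F_\tau)\leq1$, it even has a representative in $V(-2F_\tau)$. So the kernel of the evaluation of $\overline V$ at $\tau$ is stable under differentiation with respect to $\tau$. It is therefore constant, and hence zero.

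It follows that $\dim\overline V=\dim V|_F-1\leq3$. Then $2\Gamma$ lies in a plane, and the Gauss map contracts $\Gamma$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lines}
We have $\delta\neq0$, and every irreducible component of $\Delta=\operatorname{div}(\delta)$ is a characteristic line.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:finite} there are only finitely many divisors $B_p$. Thus a general point is not a flex, i.e.\ $\delta\neq0$. Let $\Gamma$ be a component of $\Delta$. One of these divisors, say $B$, contains $Z_p$ for infinitely many $p\in\Gamma$. If $\Gamma$ has multiplicity one in $B$, then $\Gamma$ itself contains infinitely many $Z_p$, so it is a characteristic line.

Otherwise $B\geq2\Gamma$, and $\Gamma$ is characteristic by Lemmas \ref{lem:small}(b) and \ref{lem:types}(a). Suppose that it is not a line. As $\Gamma^2\leq1$, Lemma \ref{lem:types}(c) gives $p_a(\Gamma)\geq1$.

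Let $D=P+N$ be the Zariski decomposition and $\nu$ the coefficient of $\Gamma$ in $N$. Both $D-2B$ and $D-2N=P-N$ lie in $\kc$. So $D-t\Gamma$ is big for the integers $t$ with
\[
\max\{2,\nu\}<t\leq2\max\{2,\nu\},
\]
of which there are at least two. Let $D-t\Gamma=P_t+N_t$ be its Zariski decomposition. Then $P_t.\Gamma>0$, for otherwise $N=N_t+t\Gamma$, contrary to $t>\nu$. In particular, $\Gamma$ is not a component of $N_t$.

Put $R=D-t\Gamma-\lfloor N_t\rfloor=\lceil P_t\rceil$. By the Kawamata--Viehweg theorem, which on surfaces needs no normal crossing hypothesis (see \cite{Sak84}), $H^1(K+R)=0$. Hence
\[
H^0\big(L-(t-1)\Gamma-\lfloor N_t\rfloor\big)\longrightarrow H^0(\Gamma,\omega_\Gamma\otimes R)
\]
is onto, and the target is non-zero since $R.\Gamma>0$. So $d_{t-1}(\Gamma)\neq0$ for two values of $t$, contradicting Lemma \ref{lem:types}(c).
\end{proof}

\section{Lines in the Discriminant}\label{sec:lines}

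Let $\ell$ be a line of multiplicity $m$ in $\Delta$, and put $a=a_\ell=-\ell^2\geq1$. Then $K.\ell=a-2$. In affine coordinates with $\ell=\{y=0\}$, both $\beta$ and $\gamma$ are divisible by $y$, and $\alpha$ is not.

If $m=1$, we call $\ell$ \emph{simple}. Then $y^2\nmid\gamma$, and the computation in Lemma \ref{lem:types} gives $V(-2\ell)=0$. Therefore
\begin{equation}\label{eq:simple}
n\leq h^0(\ell,L)+h^0(\ell,L-\ell)=a+4.
\end{equation}

If $m\geq2$, we call $\ell$ \emph{multiple} and put $z=z_\ell=m-2$. Then $y^2\mid\gamma$. Let $\alpha_0,\beta_0,\gamma_0$ be the restrictions of $\alpha,\beta/y,\gamma/y^2$ to $\ell$. Every section $y^jt(x)+O(y^{j+1})$ in $V$ satisfies
\begin{equation}\label{eq:ode}
\alpha_0t''+j\beta_0t'+j(j-1)\gamma_0t=0.
\end{equation}
The system $|L-\ell|$ is base-point-free, so by the case $j=1$ it restricts to a pencil $\langle1,\phi\rangle$ of degree $a+1$ on $\ell$. We get
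\begin{equation}\label{eq:phi}
\beta_0/\alpha_0=-\phi''/\phi',\qquad\text{and}\qquad 4\gamma_0/\alpha_0=(\phi''/\phi')^2\ \text{ if }z>0.
\end{equation}
For $p\in\ell$ let $r_p=\ord_p\phi'$ be the ramification order of the pencil, and let
\[
\epsilon_p=2\ord_p\alpha_0-\big((\Delta-m\ell).\ell\big)_p .
\]
Since $\alpha_0$ is a section of $T_\ell^{\otimes2}\otimes M$ and $2M=2K+\Delta$, we have
\begin{equation}\label{eq:sum}
\sum_{p\in\ell}\epsilon_p=4-za,\qquad\sum_{p\in\ell}r_p=2a.
\end{equation}
We call $p\in\ell$ \emph{special} if $r_p>0$ or if $p$ lies on another multiple line. As $r_p\leq a$, the number $\nu_\ell$ of special points is at least two. If $\nu_\ell=2$, then $r_p=a$ at both.

Suppose that $\mu_1$ simple lines and $\mu_2$ further multiple lines pass through $p\in\ell$. Let $q_0$ be the lowest homogeneous part of $q$ in affine coordinates at $p$, and let $k\leq\ord_p\alpha_0$ be its degree. Put
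\[
\mathbf e=x\partial_x+y\partial_y,\qquad\kappa=x\,dy-y\,dx,\qquad G=q_0(\kappa,\kappa).
\]
The operator $q_0$ kills the initial form of any section singular at $p$, so it is not a multiple of $\mathbf e^2$. Hence the vector field $q_0(\kappa,\cdot)$ is non-zero. Its coefficients have degree $k+1$ and vanish on all lines of $\Delta$ through $p$. It is a multiple of $\mathbf e$ if $G=0$. The form $G$ has degree $k+2$ and vanishes on these lines, doubly on the multiple ones. Thus
\begin{equation}\label{eq:k}
k\geq\mu_1+2\mu_2\ \text{ if }G\neq0,\qquad k\geq\mu_1+\mu_2+1\ \text{ if }G=0.
\end{equation}
In particular,
\begin{equation}\label{eq:alone}
\epsilon_p\geq\ord_p\alpha_0\geq\mu_1\quad\text{if }\mu_2=0.
\end{equation}
The next lemma deals with the points where multiple lines meet.

\begin{lemma}\label{lem:local}
Let $\ell_1,\dots,\ell_b$, $b\geq2$, be the multiple lines through $p$, with invariants $z_i,r_i,\epsilon_i$ at $p$. Suppose that some $z_i$ is positive. Then
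\[
\sum_iz_i\Big(\epsilon_i-2+\frac{z_ir_i}2\Big)\geq0.
\]
If equality holds, and if $r_i>0$ whenever $z_i>0$, then $b=2$, $\mu_1=0$, both $z_i$ are positive, and $r_1r_2=4$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For a given $i$ choose affine coordinates such that $\ell_i=\{y=0\}$ and $\{x=0\}$ is another multiple line. Then $\mathbf c=(\alpha/x^2,\beta/xy,\gamma/y^2)$ is holomorphic. For real $t\geq1$ let $w_t$ be the order for the weights $w_t(x)=1$, $w_t(y)=t$, and put
\[
\zeta_i(t)=w_t(\delta/x^2y^2)-2w_t(\mathbf c)\geq0.
\]
The first term is linear in $t$ with slope $z_i$, while $w_t(\mathbf c)$ is concave, piecewise linear and eventually constant. So $\zeta_i$ is convex with final slope $z_i$. If $z_i>0$, the eventual value of $w_t(\mathbf c)$ is $\ord_p\alpha_0-2$ by \eqref{eq:phi}, and convexity gives
\begin{equation}\label{eq:convex}
\zeta_i(t)\geq z_it+2-\epsilon_i .
\end{equation}
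The value $\zeta=\zeta_i(1)=\mult_p\Delta-2k$ is independent of $i$.

Let $I$ be the set of those $i$ for which $z_i>0$ and $\zeta_i$ has no zero. If $z_i>0$ and $i\notin I$, then $\epsilon_i>2$ by \eqref{eq:convex}, and the $i$-th summand is positive. So we may assume that $I\neq\emptyset$. Then $\zeta>0$, so $q_0$ is a multiple of $\xi^2$ for a homogeneous vector field $\xi$ not proportional to $\mathbf e$. Hence $G\neq0$.

The right derivative of $\zeta_i$ at $1$ is $z_i-2h_i$, where $y^{h_i}$ is the highest power of $y$ dividing the lowest homogeneous part of $\mathbf c$. It is at most $0$ for $i\notin I$. As $G$ vanishes to order at least $2+h_i$ on $\ell_i$, we have $k+2\geq\sum(2+h_i)+\mu_1$. Consequently
\begin{equation}\label{eq:zeta}
\zeta\leq\sum_i(z_i-2h_i)+4-2b-\mu_1\leq\sum_{i\in I}z_i-(2b+\mu_1-4).
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{eq:lambda}
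\sum_{i\in I}\frac2{r_i+2}\leq1 .
\end{equation}
Among the non-zero sections singular at $p$ choose $s$ with minimal multiplicity $d$. It vanishes on all lines through $p$. The section $y(\phi-\phi(0))+O(y^2)$ shows that $d\leq r_i+2$ for all $i$.

Fix $i\in I$. For each $t\geq1$ the $w_t$-initial form of $\mathbf c$ is proportional to $(1,-2\rho_t,\rho_t^2)$, where $\rho_t:\pp^1\to\pp^1$ is a rational function of $T=y/x^t$, possibly the constant $\infty$. It is constant for all but finitely many $t$. For small $\varepsilon>0$ we have $\rho_{t+\varepsilon}=\rho_t(0)$ and, if $t>1$, $\rho_{t-\varepsilon}=\rho_t(\infty)$. By \eqref{eq:phi}, $\rho_t=r_i/2$ for large $t$. If $\sum s_{uj}x^uy^j$ is the $w_t$-initial form of $s$, then $\Lambda s=0$ yields
\begin{equation}\label{eq:edge}
\sum s_{uj}T^jQ_{uj}(\rho_t)=0,\qquad Q_{uj}(\rho)=u(u-1)-2uj\rho+j(j-1)\rho^2 .
\end{equation}
For $u+j\geq2$ both roots of $Q_{uj}$ in $\pp^1$ lie in $[0,\infty]$. For $u,j\geq1$ they are
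\[
\rho_-(u,j)=\frac{u-1}{j+\sqrt{j+j(j-1)/u}}\ <\ \rho_+(u,j)=\frac1{\rho_-(j,u)},
\]
and both increase strictly when $u$ increases and $j$ decreases.

Let $\omega$ be the $1$-form with $\omega(\xi)=0$ and $\omega(\mathbf e)=1$. It equals $\frac{dx}x+\frac1{1+\rho_1}\frac{dT}T$, so it is closed. By \eqref{eq:edge}, $\rho_1(0)$ is a root of $Q_{d-j,j}$, where $j$ is the multiplicity of $y$ in the lowest homogeneous part of $s$. So $\omega$ has at most a simple pole along $y=0$, with residue
\[
\lambda_i=\frac1{1+\rho_1(0)}=\frac1d\bigg(j\pm\sqrt{\frac{j(d-j)}{d-1}}\bigg)\geq0 .
\]
After a linear change of coordinates this computation applies to every line through the origin. The residues add up to $\omega(\mathbf e)=1$. So it suffices to show that $\lambda_i\geq2/(r_i+2)$, that is, $\rho_1(0)\leq r_i/2$.

If $j\geq4$, then $\lambda_i\geq(j-\sqrt j)/d\geq2/d$, and we are done. If $j\leq3$, it is enough to prove that $\rho_t(\infty)\leq\rho_t(0)$ for all $t>1$. Suppose that this fails for some $t$. Only $y,y^2,y^3$ occur in the $w_t$-initial form of $s$. Let $U_0$ and $U_1$ be its exponent vectors of highest and lowest degree in $y$. They are distinct, as $\rho_t$ is not constant, and necessarily
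\[
\rho_-(U_0)<\tau:=\rho_-(U_1)=\rho_t(0)<\sigma:=\rho_+(U_0)=\rho_t(\infty)<\rho_+(U_1).
\]
So the second root of \eqref{eq:edge} is a non-constant rational function of $T$ as well. After removing a power of $T$, the polynomial in \eqref{eq:edge} has degree at most two in $T$. It must therefore split into two factors of bidegree $(1,1)$. Thus $U_0=(u,3)$, $U_1=(u+2t,1)$ and $\tau=(u+2t-1)/2\geq t$, and the factors are
\[
T(\rho-\sigma)+c(\rho-\tau)\quad\text{and}\quad T(\rho-u+\sigma)+c',\qquad c\neq0 .
\]
The coefficient of $T$ in their product must equal $\frac c2Q_{u+t,2}(\rho)$. Evaluating at $\rho=\sigma$ gives $2\sigma(\sigma+1)=t(t-1)$. Hence $\sigma<t\leq\tau$, a contradiction. This proves \eqref{eq:lambda}.

\emph{Step 3.} By \eqref{eq:convex} at $t=1$, the summands with $i\in I$ add up to at least
\[
\sum_{i\in I}\frac{r_i+2}2\,z_i^2-\zeta\sum_{i\in I}z_i .
\]
This is non-negative by \eqref{eq:zeta}, \eqref{eq:lambda} and the Cauchy--Schwarz inequality. Equality forces $b=2$, $\mu_1=0$ and equality in \eqref{eq:lambda}. If $r_i>0$ for $i\in I$, the latter means that $I=\{1,2\}$ and $r_1r_2=4$.
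\end{proof}

By a \emph{cycle of type $(a,a')$} we mean a closed chain of at least three lines with normal crossings whose self-intersections are alternately $-a$ and $-a'$.

\begin{proposition}\label{prop:components}
Every connected component of $\Delta$ is one of the following:
\begin{enumerate}
\item[(i)] a union of simple lines;
\item[(ii)] a single line with $m=2$;
\item[(iii)] a cycle of type $(a,a')$ with $aa'\neq4$, all of whose lines have $m=2$;
\item[(iv)] a cycle of type $(a,a')$ with $aa'=4$, all of whose lines have $m\geq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:sum}, every multiple line satisfies
\[
\sum_{p\text{ special}}\Big(\epsilon_p-2+\frac{zr_p}2\Big)+\sum_{p\text{ not special}}\epsilon_p=4-2\nu_\ell\leq0 .
\]
Multiply by $z_\ell$, sum over the lines with $z_\ell>0$, and collect the terms belonging to each point. They are non-negative by Lemma \ref{lem:local} and \eqref{eq:alone}. At a special point with $\mu_2=0$ the term is even positive, since there $\ord_p\alpha_0\geq2$ by \eqref{eq:phi}. Hence all terms vanish and $\nu_\ell=2$ for these lines. By \eqref{eq:alone} and the equality case of Lemma \ref{lem:local}, they form components of type (iv).

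Now let $m=2$, and let $p\in\ell$ be special. Then $\epsilon_p=2\ord_p\alpha_0-\mu_1-2\mu_2$, and there are three possibilities.
\begin{itemize}
\item If $\mu_1=\mu_2=0$, then $\ord_p\alpha_0\geq1$ by \eqref{eq:phi}, so $\epsilon_p\geq2$.
\item If $\mu_1=1$ and $\mu_2=0$, take the simple line to be $\{x=0\}$. Then $x\mid\beta$, so $\ord_p\alpha_0\geq2$ by \eqref{eq:phi}, and $\epsilon_p\geq3$.
\item If $\mu_1+2\mu_2\geq2$, then $\epsilon_p\geq2$ by \eqref{eq:k}, with equality only if $k=\ord_p\alpha_0$.
\end{itemize}
As $\sum\epsilon_p=4$, there are exactly two special points, each with $\epsilon_p=2$ and $r_p=a$, and $\ell$ meets no other line of $\Delta$ elsewhere.

The quadratic differential $(\beta_0^2-4\alpha_0\gamma_0)\alpha_0^{-2}dx^2$ on $\ell$ is independent of the coordinates and has pole order $\epsilon_p$ at $p$. So it has just two double poles, and their leading coefficients agree. Thus at both special points
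\[
\beta_0/\alpha_0=-a/x+\dots,\qquad\gamma_0/\alpha_0=v/x^2+\dots
\]
with the same constant $v$. As $\dim V(-2\ell)=n-4>0$, equation \eqref{eq:ode} has a solution $t=x^u+\dots$ for some $j\geq2$, where $0\leq u\leq(L-j\ell).\ell=1+ja$. Then $vj(j-1)=u(1+ja-u)$, so $v\geq0$.

In the first of the three cases $\ord_p\alpha_0=1$, so $v=0$. In the third we have $2k=2+\mu_1+2\mu_2$ and, up to a constant,
\[
G=(1+a+v)x^ky^2+O(y^3),\qquad q_0(\kappa,dy)=(v+a/2)x^{k-1}y^2+O(y^3).
\]
Both are non-zero, and the second vanishes on all lines of $\Delta$ through $p$. So $k\geq1+\mu_1+\mu_2$, and \eqref{eq:k} gives $k\geq\mu_1+2\mu_2$. Hence $\mu_1=0$, $\mu_2=1$ and $k=2$. Taking the other line $\ell'$ to be $\{x=0\}$, we find
\[
q_0=x^2\partial_x^2-a\,xy\,\partial_x\partial_y+v\,y^2\partial_y^2 ,
\]
and \eqref{eq:phi} for $\ell'$ gives $v=a/a_{\ell'}>0$. Moreover $aa_{\ell'}\neq4$, since $\delta/x^2y^2$ is a unit. As $v$ is the same at both special points, we are in case (ii) or (iii).
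\end{proof}

\section{A Logarithmic Connection}\label{sec:connection}

Let $\Sigma_1$ be the sum of the simple lines and $\Theta$ the reduced sum of the multiple lines. By Proposition \ref{prop:components}, $\Theta$ has normal crossings. A cycle of lines $\Sigma$ is contracted by the Albanese map, so $H^1(\ko_S)\to H^1(\ko_\Sigma)$ is zero. By duality the generator of $\omega_\Sigma\cong\ko_\Sigma$ lifts to $S$. Hence
\begin{equation}\label{eq:R}
K+\Sigma\sim R\quad\text{with $R$ effective and disjoint from }\Sigma .
\end{equation}

\begin{lemma}\label{lem:connection}
We have $L\equiv\frac14\Sigma_1+\sum_{\ell\subset\Theta}u_\ell\,\ell$ with real numbers $u_\ell$, and $\Delta$ has no component of type \textup{(iv)}.
\end{lemma}

\begin{proof}
On $S\setminus\Delta$ consider the Laplace--Beltrami operator
\[
\square f=\sqrt\delta\sum\partial_i\big(q^{ij}\partial_jf/\sqrt\delta\big)
\]
of $q$. It is independent of the coordinates, and it is multiplied by a function when $q$ is. In local trivializations write $\Lambda f=\square f+2q(\vartheta,df)+cf$. Multiplying the frame of $L$ by $g$ adds $d\log g$ to $\vartheta$. So the forms $\vartheta$ define a holomorphic connection on $L|_{S\setminus\Delta}$. As $L$ is ample, every curve in $S$ therefore meets $\Delta$.

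In affine coordinates $\vartheta=\frac14d\log\delta-\frac12q^{-1}(\operatorname{div}q)$, where $(\operatorname{div}q)^j=\sum_i\partial_iq^{ij}$. From the divisibility of $\beta$ and $\gamma$ one reads off that $\vartheta$ has at most a logarithmic pole along each line with $m\leq2$, with residue $-\frac14$ if $m=1$. Add $\frac14d\log$ of a local equation of $\Sigma_1$. We obtain connection forms $\vartheta'$ for $L-\frac14\Sigma_1$ with poles only along $\Theta$.

If there is no component of type (iv), these forms are logarithmic. So the class of $L-\frac14\Sigma_1$ vanishes in $H^1(\Omega^1_S(\log\Theta))$. By the residue sequence this is the first claim.

Suppose that $\Sigma$ is of type (iv), and put $F=\sum_{\ell\subset\Sigma}\ell/\sqrt{a_\ell}$. Then $F$ is nef and orthogonal to $K$ and to all lines of $\Delta$. We have $h^0(K+j\Delta)\leq1$ for all $j$. Indeed, a moving curve in such a system would be orthogonal to $F$, hence numerically proportional to $F$, hence disjoint from $\Delta$. So the curvature $d\vartheta'$ is a constant multiple of the logarithmic $2$-form given by \eqref{eq:R}.

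Termwise integration of Laurent series now shows that locally $\vartheta'$ is a logarithmic form plus $dg$, with $g$ meromorphic. On overlaps the differences of the functions $g$ have logarithmic differentials, so they are holomorphic. Since $d:H^1(\ko_S)\to H^1(\Omega^1_S)$ is zero, the class of $L-\frac14\Sigma_1$ again vanishes in $H^1(\Omega^1_S(\log\Theta))$. But then $L.F=0$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:end}
No pair $(S,L)$ satisfies the assumptions made in Section \ref{sec:laplace}.
\end{proposition}

\begin{proof}
Split the expression for $L$ in Lemma \ref{lem:connection} according to the connected components of $\Delta$. For one component $\Sigma$, taken reduced, the corresponding part $L_0$ has positive square. The other components are negative definite by the Hodge index theorem. The remaining part $L-L_0$ has degree one on each of their lines, so $L_0-L$ is effective. In particular, they contain no simple line. For a curve $C\not\subset\Delta$ we get $L_0.C\geq L.C>0$. Hence $L_0$ is nef and big, and every such curve meets $\Sigma$.

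The Albanese map contracts $\Sigma$, so $h^1(\ko_S)=0$ and
\begin{equation}\label{eq:n}
n\geq1+L.D/2 .
\end{equation}
Single lines and cycles with $aa'>4$ are negative definite. This leaves two cases.

\emph{Case 1: $\Sigma$ consists of simple lines.} Then $\Sigma=4L_0$ lies in $\kc$, so $D.\Sigma>0$. By \eqref{eq:simple} its lines satisfy $D.\ell=3-a_\ell\leq7-n$. Hence $n=6$ and $K.\Sigma\geq0$. By \eqref{eq:n} and Lemma \ref{lem:num}, $K^2\geq0$ and $K.L<0$. So $-K$ is a non-zero class in the closure of $\kc$, which gives $K.\Sigma<0$, a contradiction.

\emph{Case 2: $\Sigma$ is a cycle of $N$ lines of type $(1,a')$ with $a'\leq3$.} By the Hodge index theorem the equations $L_0.\ell=1$ for $\ell\subset\Sigma$ determine the class of $L_0$. For $a'=1,2,3$ we may take the alternating coefficients $(1,1)$, $(2,\frac32)$ and $(5,3)$, respectively. So $L_0^2$ equals $N$, $\frac74N$ or $4N$, and $K.L_0=-N$. In particular, $S$ is rational.

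The divisor $R$ in \eqref{eq:R} is supported on the other components of $\Delta$, and it is determined by $R.\ell=a_\ell-2$. Its coefficient would be $-1$ on another cycle, and it is $2/a_\ell-1$ on a single line. As $R$ is effective, the other components are $k_1$ lines with $a_\ell=1$ and $k_2$ lines with $a_\ell=2$. Then $K^2=\Sigma^2-k_1$ and $L^2=L_0^2-k_1-k_2/2$, and
\begin{align}
L.D&=L_0^2+N-2k_1-k_2/2,\label{eq:LD1}\\
2L.D&=D^2+L^2-K^2\geq13+L_0^2-\Sigma^2-k_2/2.\label{eq:LD2}
\end{align}

Since $\Delta=2\Theta$, the form $q$ is non-degenerate on $\Omega^1_S(\log\Theta)$. As $S$ is simply connected, this bundle is the sum $\kn_1\oplus\kn_2$ of two isotropic line bundles. We use the argument of Baum and Bott, as in \cite{Bea00}. A local generator $\omega$ of $\kn_i$ satisfies $d\omega=\eta\wedge\omega$ with $\eta$ logarithmic. If $\omega=g\omega'$, then $d\log g-\eta+\eta'$ is a section of $\kn_i$. Hence the class of $\kn_i$ in $H^1(\Omega^1_S(\log\Theta))$ lies in the summand $H^1(\kn_i)$. The two classes add up to that of $K+\Theta$, which is zero by \eqref{eq:R}. So both vanish, and each $\kn_i$ is numerically a combination of lines of $\Theta$.

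On a line $\ell\subset\Sigma$ both residue maps $\kn_i|_\ell\to\ko_\ell$ are non-zero, as $\alpha_0\neq0$. The degrees add up to $(K+\Theta).\ell=0$, so $\kn_i.\ell=0$. On the other lines $\Omega^1_S(\log\Theta)|_\ell$ is the non-split extension of $\ko_\ell$ by $\omega_\ell$, so $\kn_i.\ell=-1$. It follows that
\[
\kn_1\equiv\kn_2\equiv\sum_{\ell\subset\Theta-\Sigma}\ell/a_\ell .
\]
Thus half the sum of the $k_2$ lines is an integral class orthogonal to $K$. Its square $-k_2/2$ is then even, so $4\mid k_2$. Moreover, $\kn_1.\kn_2$ is the Euler number of $S\setminus\Theta$, that is,
\[
-k_1-k_2/2=12-K^2-N-2k_1-2k_2 .
\]
With $\Sigma^2=N(3-a')/2$ this becomes $N(5-a')=24-3k_2$, so $k_2\in\{0,4\}$.

If $a'=2$ and $k_2=4$, then $N=4$ and $L.D$ is odd by \eqref{eq:LD1}, which is impossible. So for $a'=2$ we have $N=8$ and $k_2=0$, while for $a'=3$ we have $N\geq6$. By $n\geq6$, \eqref{eq:n} and \eqref{eq:LD2},
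\[
n\geq6,\ 7,\ 10\quad\text{for}\quad a'=1,\ 2,\ 3,\ \text{respectively}.
\]

Take a chain of $2$, $3$ or $5$ consecutive lines of $\Sigma$, respectively, beginning with a $(-1)$-line, with multiplicities $(1,1)$, $(1,1,1)$ or $(1,1,2,1,1)$. It is a fibre of a ruling $|f|$ of $S$, with $L.f=2$, $3$ or $6$. A general fibre meets the next line of $\Sigma$ transversally at a general point, where $q=\alpha_0\partial_x^2$. So it is not characteristic. Lemma \ref{lem:pencil} now gives
\[
n\leq h^0(L-f)+L.f+1\leq L.f+3=5,\ 6,\ 9,
\]
respectively. This is a contradiction in all three cases.
\end{proof}

\section{Scrolls and Roth Surfaces}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A triple-point defective pair has $n\geq6$, and it is a scroll by Proposition \ref{prop:end}. The converse is the computation of \cite{CM07b}. If $f_p$ is the fibre of a scroll through $p$, then $L.f_p=1$ gives $|L-3p|=2f_p+|L-2f_p-p|$. So $h^0(L-3p)\geq n-5$, and the pair is defective if $n\geq6$.
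\end{proof}

The multiplicity of the fibre need not be exactly two, even under the hypotheses of \cite{CM07b}. On the Hirzebruch surface with $C_0^2=-2$, embedded by $L=C_0+3f$, the only member of $|L-3p|$ for general $p$ is $C_0+3f_p$.

The surfaces in the next example are the Roth surfaces of \cite{Ili98}. They lie on a developable scroll of planes, a source of defectivity that is described in \cite[Section 2]{CM09}.

\begin{example}\label{ex:roth}
Let $m\geq3$ and $X=\pp(\ko_{\pp^1}^{\oplus2}\oplus\ko_{\pp^1}(m))$, with tautological class $H$ and fibre $F$. Then $H^3=m$, $H^2.F=1$ and $K_X=-3H+(m-2)F$. The system $|H|$ maps $X$ onto a cone in $\pp^{m+2}$ whose vertex is a line. It is an embedding outside the divisor $E\cong\pp^1\times\pp^1$ in $|H-mF|$. It contracts one ruling of $E$, and the kernel of its differential is tangent to that ruling.

Let $b\geq2$, and let $S$ be a general member of the very ample system $|bH+F|$. It meets each contracted curve transversally in one point, so $L=H|_S$ is very ample. As $H^i(X,(1-b)H-F)=0$ for $i=0,1$, we have $n=h^0(L)=m+3$. Now
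\[
E|_S+3F_p+|(m-3)F|\subseteq|L-3p|
\]
shows that $h^0(L-3p)\geq n-5$, so $(S,L)$ is triple-point defective. It is not a scroll, because $K+L=(b-2)L+(m-1)F$ is nef.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In Example \ref{ex:roth} we have $L^2=bm+1$, $L.F=b$ and $L-K=(4-b)L-(m-1)F$. For $b=2$ this gives
\[
L.(L-K)=2m+4,\qquad(L-K)^2=4(2m+1)-8(m-1)=12.
\]
For $b=5$ it gives $L.(L-K)<0$ and $(L-K)^2=15m-9$.
\end{proof}

\begin{remark}\label{rem:kummer}
Dye showed that the smooth Kummer surface of degree $8$ in $\pp^5$ is triple-point defective (see \cite{Mez17}). Here $L-K=L$ is very ample. So even if $L-K$ is assumed to be very ample, the constant $12$ in Theorem \ref{thm:main} cannot be lowered below $8$.

The completeness of the linear system is essential as well. Togliatti's projection of the del Pezzo sextic to $\pp^5$ is smooth and satisfies a Laplace equation (see \cite{Per00}), although $(L-K)^2=24$. Its discriminant is a double hexagon of type $(1,1)$.
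\end{remark}

\end{document}
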